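\documentclass[a4paper,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\rho}{\varrho}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Convergence to Lane--Emden stars]{Convergence to Lane--Emden stars for weak solutions of the damped Euler--Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a self-gravitating gas in $\R^3$ with linear friction and pressure $\rho^m$, $m>3/2$. We prove that every weak solution with finite second moment and decaying energy converges to a single Lane--Emden star, strongly and in the 2-Wasserstein distance. The position of the star is determined by the initial data, and the excess energy is $O(t^{-2/3})$. No symmetry, smallness or regularity is assumed, and the density may vanish or be unbounded.
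\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large-time behavior of a gas that moves under its own pressure and gravity and is slowed by friction. Its density $\rho$ and velocity $u$ solve the \emph{damped Euler--Poisson system}
\begin{align}\label{eq:euler}
\begin{aligned}
\partial_t\rho+\nabla\cdot(\rho u)&=0,\qquad (t,x)\in\R_+\times\R^3,\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho^m&=\rho\nabla c_\rho-\gamma\rho u,
\end{aligned}
\end{align}
with initial data $(\rho_0,u_0)$. Here $\gamma>0$, $c_\rho=\N\star\rho$ and $\N(x)=1/(4\pi|x|)$. The system is driven by the free energy
\[
\F(\rho)=\U(\rho)-\I(\rho),\qquad \U(\rho)=\frac1{m-1}\int\rho^m\,dx,\qquad \I(\rho)=\frac12\int\rho\,c_\rho\,dx,
\]
and it dissipates the total energy $\H(\rho,u)=\F(\rho)+\frac12\int|u|^2\rho\,dx$. For $m>4/3$, the equilibria of unit mass are the translates of one radial, compactly supported density $\rho_\infty$, the \emph{Lane--Emden star}. We ask whether every solution settles into one of them.

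Global existence for general data is not addressed here. Weak solutions have been constructed for spherically symmetric data without friction \cite{CHWY}, and for related nonlocal systems on the torus \cite{CFGS}. Near $\rho_\infty$, orbital stability is known \cite{Rein,LS}; see \cite{CCCY} for Riesz interactions. Asymptotic stability is known for a viscous gas under small radial perturbations \cite{LXZ}.

For large data, the closest work is that of Carrillo, Choi and Tse \cite{CCT}. They estimated the second temporal derivative of the Wasserstein distance along damped Euler flows. From this they deduced convergence to equilibrium, without a rate, for solutions with Lipschitz velocity and under uniform convexity assumptions on the potentials. A related estimate is used for kinetic equations in \cite{Lu}, and models with viscosity and confinement are treated in \cite{CWZ}. The assumptions of \cite{CCT} fail for \eqref{eq:euler}: shocks may form, and the Newtonian potential is neither convex nor confining.

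The lack of confinement is already felt in the overdamped model
\begin{equation}\label{eq:KS}
\partial_t\rho=\Delta\rho^m-\nabla\cdot(\rho\nabla c_\rho).
\end{equation}
The energy does not prevent the mass from splitting into stars that move apart, or from dispersing. Radial solutions of \eqref{eq:KS} can be handled by comparison \cite{KY}. Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} proved convergence for general data in the plane, and pointed out that they could not exclude the escape of mass in three or more dimensions; see also \cite{CLLS}. Shu \cite{Shu1,Shu2} obtained confinement for weak attraction, under symmetry assumptions in one and two dimensions, and named the damped Euler system as a further goal. We are not aware of an earlier convergence result for \eqref{eq:euler} with large or non-symmetric data.

Our objective is to prove such a result for all $m>3/2$. Apart from the endpoint, this is the range in which finite energy makes the force $\rho\nabla c_\rho$ integrable, and it includes the monatomic gas $m=5/3$. Let $(\rho,u)$ be any weak solution of unit mass with finite second moment and decaying energy, and put
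\begin{equation}\label{eq:center}
x_\infty=\int x\rho_0\,dx+\frac1\gamma\int u_0\rho_0\,dx .
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that
\[
\rho_t\longrightarrow\rho_\infty(\cdot-x_\infty)\quad\text{in $L^1\cap L^m$ and in $W_2$},\qquad
\H(\rho_t,u_t)-\F(\rho_\infty)\le Ct^{-2/3}.
\]

The strategy is suggested by the two-body problem $\ddot x+\gamma\dot x=-x/|x|^3$, in which a particle returns from a large distance $\ell$ in a time of order $\ell^3$. Gravity should therefore gather all the mass, provided that the second moment of the gas is $o(t^{2/3})$. The energy inequality only gives $o(t)$. To do better, one has to exploit the cancellation between pressure and self-attraction inside each clump of gas, without knowing the number or the shapes of the clumps.

There are three ingredients. In Section~\ref{sec:wasserstein} we extend the estimate of \cite{CCT} to weak solutions, with a gain of integrability. We use it to show that, on each time interval of length two, the solution is close to a regular and almost stationary density, with errors controlled by the dissipated energy (Theorem~\ref{thm:regular}). This step replaces the parabolic smoothing that \eqref{eq:KS} has and \eqref{eq:euler} lacks. In Section~\ref{sec:virial} we prove a virial inequality for regular densities that captures the cancellation (Theorem~\ref{thm:virial}). It rests on an idea from continuous Steiner symmetrization \cite{Brock,CHVY}. Section~\ref{sec:near} contains a \L ojasiewicz-type inequality near $\rho_\infty$.

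These are combined in Section~\ref{sec:equilibration}. The first two ingredients give convergence up to translations (Theorem~\ref{thm:translations}). The third allows us to bound the second moment, locate the star and obtain the rate.

\section{Preliminary results}\label{sec:prelim}

Throughout, $m>3/2$ and all densities have unit mass. The scaling $\rho\mapsto a\rho(a^{1/2}t,a^{1-m/2}x)$ reduces any other mass to this case, with a different $\gamma$. We identify densities with measures, and write $M(\rho)=\int|x|^2\rho\,dx$ and $\P_2=\{\rho: M(\rho)<\infty\}$. Constants $C$ may depend on $m$, $\gamma$ and the solution.

By the Hardy--Littlewood--Sobolev (HLS) and H\"older inequalities,
\begin{equation}\label{eq:HLS}
\I(\rho)\le\tfrac12\U(\rho)+C,\qquad \|c_\rho\|_\infty+\iint\frac{\rho(x)\rho(x')}{|x-x'|^2}\,dx\,dx'\le C(1+\|\rho\|_m)^2 .
\end{equation}
On bounded subsets of $L^m$, the functional $\I$ is continuous under narrow convergence, so $\F$ is lower semicontinuous. We also have
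\begin{equation}\label{eq:Iexp}
\I(\rho)-\I(\sigma)=\int c_\sigma(\rho-\sigma)\,dx+\tfrac12\|\nabla c_{\rho-\sigma}\|_2^2 .
\end{equation}
The enthalpy of $\sigma$ is $h_\sigma=\frac m{m-1}\sigma^{m-1}$. Thus $\sigma=g(h_\sigma)$, where $g(s)=(\frac{m-1}m s_+)^{1/(m-1)}$.

\subsection{Stationary states}
We use the following known facts.

\begin{proposition}\label{prop:stationary}
\emph{(i)} The minimum $\F_\infty$ of $\F$ over probability densities in $L^m$ is attained at a radially decreasing density $\rho_\infty$, whose support is a ball $\overline{B}_R$. It satisfies $\rho_\infty=g(\theta)$, where $\theta=c_{\rho_\infty}-\lambda_\infty$ and $\lambda_\infty=1/(4\pi R)$. Every minimizing sequence converges to $\rho_\infty$ in $L^1\cap L^m$ after suitable translations.

\emph{(ii)} A bounded probability density $\sigma$ with $\sigma^m\in H^1_{loc}$ and $\nabla\sigma^m=\sigma\nabla c_\sigma$ is a translate of $\rho_\infty$.
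\end{proposition}

Existence and compactness are proved in \cite{Lions,Rein}, radial symmetry of stationary states in \cite[Theorem 2.2]{CHVY}, and uniqueness among radial states in \cite{LY}. The function $\theta$ is radial and $C^2$, and $\theta'(r)<0$ for $r>0$.

\subsection{Weak solutions and the center of mass}

\begin{definition}\label{def:weak}
Let $\rho_0\in\P_2\cap L^m$ and $u_0\in L^2(\rho_0)$. A pair $(\rho,u)$ is an \emph{energy decaying weak solution} if
\[
\rho\in C([0,\infty);(\P_2,W_2))\cap L^\infty(\R_+;L^m),\qquad \rho|u|^2\in L^\infty(\R_+;L^1),
\]
the system \eqref{eq:euler} with its initial conditions holds in distributions, and
\[
\H(\rho_t,u_t)+\gamma\int_s^t\!\!\int|u|^2\rho\,dx\,dt'\le\H(\rho_s,u_s)\qquad\text{for almost all }s<t .
\]
\end{definition}

We fix such a solution for the rest of the paper. Let $\E(t)$ be the nonincreasing, left-continuous representative of $\H(\rho_t,u_t)-\F_\infty$. For every $t>0$,
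\begin{equation}\label{eq:gap}
\F(\rho_t)-\F_\infty\le\E(t),\qquad \gamma\int_t^\infty\!\!\int|u|^2\rho\,dx\,ds\le\E(t).
\end{equation}
For a smooth function $\phi$ with bounded Hessian, define the \emph{virial}
\[
\V_\phi(\rho)=\int\rho^m\Delta\phi\,dx-\frac12\iint K_\phi\,\rho(x)\rho(x')\,dx\,dx',\quad
K_\phi=\frac{\langle\nabla\phi(x)-\nabla\phi(x'),x-x'\rangle}{4\pi|x-x'|^3}.
\]
We test \eqref{eq:euler} with cut-offs of $\phi$ and symmetrize the force. Dominated convergence then gives, in distributions,
\begin{equation}\label{eq:virial}
\Big(\frac{d^2}{dt^2}+\gamma\frac d{dt}\Big)\int\phi\rho_t\,dx=\int\langle D^2\phi\,u_t,u_t\rangle\rho_t\,dx+\V_\phi(\rho_t).
\end{equation}
The right-hand side vanishes when $\phi$ is affine. Taking the initial conditions into account, we find that $\int x\rho_t\,dx\to x_\infty$, with $x_\infty$ as in \eqref{eq:center}.

\section{Temporal derivatives of the Wasserstein distance}\label{sec:wasserstein}

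The next result is a version of \cite[Theorem 1]{CCT} for weak solutions. Step 2 of its proof is the finite difference argument of that paper, and Step 3 refines McCann's displacement convexity \cite{McCann}.

\begin{theorem}\label{thm:second}
Let $\sigma\le K$ be a compactly supported probability density, and let $T_t$ be the optimal map from $\rho_t$ to $\sigma$. Then
\[
\mathcal R_t:=K^{-1/3}\int_{\{\rho_t>2K\}}\rho_t^{m+1/3}\,dx
\]
is locally integrable on $(0,\infty)$. Moreover, with a universal constant $\kappa_0>0$, we have in distributions
\[
\frac12\Big(\frac{d^2}{dt^2}+\gamma\frac d{dt}\Big)W_2^2(\rho_t,\sigma)\le\int|u_t|^2\rho_t\,dx-\U(\rho_t)+\U(\sigma)-\kappa_0\mathcal R_t+\int\langle x-T_t,\nabla c_{\rho_t}\rangle\rho_t\,dx .
\]
\end{theorem}

\begin{proof}
\emph{Step 1.} We work on a compact time interval $[t_0,t_1]\subset(0,\infty)$. Let $\eta_\delta$ be a space-time mollifier that is compactly supported in time and has spatial profile proportional to $\exp(-\sqrt{1+|x|^2})$. Put
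\[
\rho^\delta=\eta_\delta\star\rho>0,\qquad \rho^\delta u^\delta=\eta_\delta\star(\rho u),\qquad
\Sigma^\delta=\eta_\delta\star(\rho u\otimes u+\rho^m\mathrm{Id})-\rho^\delta u^\delta\otimes u^\delta .
\]
These functions are smooth, $(\rho^\delta,u^\delta)$ solves the continuity equation, and
\[
\rho^\delta(\partial_tu^\delta+u^\delta\cdot\nabla u^\delta+\gamma u^\delta)=-\nabla\cdot\Sigma^\delta+\eta_\delta\star(\rho\nabla c_\rho).
\]
Jensen's inequality gives $\Sigma^\delta\ge(\rho^\delta)^m\mathrm{Id}$. We have $|\nabla_x\eta_\delta|\le C_\delta\eta_\delta$ and $(\eta_\delta\star|\rho u|)^2\le\rho^\delta\,\eta_\delta\star(\rho|u|^2)$. Hence $\Sigma^\delta$ is bounded in $W^{1,1}(\R^3)$, uniformly in time, for fixed $\delta$.

By \cite[Proposition 8.1.8]{AGS}, the flow $X_t$ of $u^\delta$ exists on $[t_0,t_1]$ for almost every starting point, and it transports $\rho^\delta_{t_0}$ to $\rho_t^\delta$. The bounds above show that $\dot X$ and $\ddot X$ belong to $L^1(dt\otimes\rho^\delta_{t_0})$.

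\emph{Step 2.} Let $T^\delta_t=\nabla\varphi^\delta_t$ be the optimal map from $\rho_t^\delta$ to $\sigma$. It is bounded uniformly in $t$ and $\delta$. The quantity
\[
Q^\delta(t)=\tfrac12\big(M(\rho^\delta_t)+M(\sigma)-W_2^2(\rho^\delta_t,\sigma)\big)
\]
is the largest correlation among couplings of $\rho_t^\delta$ and $\sigma$. Therefore
\[
Q^\delta(s)\ge\int\langle X_s,T^\delta_t(X_t)\rangle\,d\rho_{t_0}^\delta,\qquad\text{with equality at }s=t.
\]
Insert this into the second symmetric difference and the first forward difference of $Q^\delta$ at $t$. The corresponding difference quotients of $X$ converge in $L^1$, locally in time. Thus, in distributions,
\[
\ddot Q^\delta+\gamma\dot Q^\delta\ge\int\big\langle T_t^\delta,-\nabla\cdot\Sigma^\delta+\eta_\delta\star(\rho\nabla c_\rho)\big\rangle\,dx .
\]

\emph{Step 3.} The distributional Hessian of $\varphi^\delta_t$ is a nonnegative matrix measure. The determinant of its absolutely continuous part is $J=\rho^\delta/\sigma(T^\delta_t)\ge\rho^\delta/K$, by \cite{McCann}. Integration by parts with a cut-off and the arithmetic-geometric mean inequality give
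\[
-\int\langle T^\delta_t,\nabla\cdot\Sigma^\delta\rangle\,dx\ge3\int(\rho^\delta)^mJ^{1/3}\,dx .
\]
For a suitable $\kappa_0>0$ and all $J>0$,
\[
3(J^{1/3}-1)-\kappa_0J^{1/3}\mathbf 1_{\{J>2\}}\ge\log J\ge\frac{1-J^{1-m}}{m-1}.
\]
Also $\int(\rho^\delta)^mJ^{1-m}\,dx=\int\sigma^m\,dx$. With $\mathcal R^\delta$ defined from $\rho^\delta$, we obtain
\[
\ddot Q^\delta+\gamma\dot Q^\delta\ge3\int(\rho^\delta)^m\,dx+\U(\rho^\delta)-\U(\sigma)+\kappa_0\mathcal R^\delta+\int\langle T^\delta_t,\eta_\delta\star(\rho\nabla c_\rho)\rangle\,dx .
\]

\emph{Step 4.} As $\delta\to0$, we have $\rho^\delta\to\rho$ in $L^m_{t,x}$, and in $W_2$ uniformly in time. Also $\eta_\delta\star(\rho\nabla c_\rho)\to\rho\nabla c_\rho$ in $L^1_{t,x}$. The convex functions $\varphi_t^\delta$ are uniformly Lipschitz, so uniqueness of the optimal map implies $T^\delta_t\to T_t$ almost everywhere on $\{\rho_t>0\}$. We may therefore pass to the limit, using Fatou's lemma for $\mathcal R^\delta$. In particular $\mathcal R\in L^1_{loc}$.

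Now subtract the resulting inequality from \eqref{eq:virial} with $\phi=|x|^2/2$, for which $\V_\phi(\rho)=3\int\rho^m\,dx-\I(\rho)$. Since $m+1/3>9/5$, we have $\rho_t\in L^{9/5}$ for almost every $t$. At these times the HLS inequality gives $\N\star_{\!}\rho_t\in \dot W^{1,9/2}$ and $\iint\rho_t(x)\rho_t(x')|x||x-x'|^{-2}\,dx\,dx'<\infty$. Hence $-\I(\rho_t)=\int\langle x,\nabla c_{\rho_t}\rangle\rho_t\,dx$, and the theorem follows.
\end{proof}

\subsubsection*{Heuristic ideas}
We apply Theorem~\ref{thm:second} with $\sigma$ equal to one step of the variational scheme of \cite{JKO}, started from the solution itself. By construction, $\sigma$ lowers the free energy by an amount comparable to its squared distance from the solution, divided by the step size. Theorem~\ref{thm:second} shows that a slowly moving solution leaves little room for such a decrease. So $\sigma$, which is regular, must be close to the solution.

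\medskip

Let $\mathcal S_L$ be the set of compactly supported probability densities $\sigma$ with $\|h_\sigma\|_{W^{1,\infty}}\le L$. For such $\sigma$ we put
\[
v_\sigma=\nabla c_\sigma-\nabla h_\sigma,\qquad D(\sigma)=\|v_\sigma\|_{L^2(\sigma)},\qquad
\U(\rho|\sigma)=\U(\rho)-\U(\sigma)-\int h_\sigma(\rho-\sigma)\,dx .
\]
The integrand of $\U(\rho|\sigma)$ is nonnegative. Fix $0\le\omega\in C_c^\infty(0,1)$ with $\int\omega=1$, and define for integers $n\ge1$
\[
\chi_n(t)=\int_{t-n-1}^{t-n}\omega(s)\,ds,\qquad \e_n^2=2^{-n}+\int_n^{n+2}\!\!\int|u|^2\rho\,dx\,dt .
\]
Then $\chi_n$ is supported in $(n,n+2)$ and has integral one, and $\sum\e_n^2<\infty$. The continuity equation gives $W_2(\rho_t,\rho_n)\le\sqrt2\,\e_n$ for $t\in[n,n+2]$.

\begin{theorem}\label{thm:regular}
There are constants $L,C,n_0$ and densities $\sigma_n\in\mathcal S_L$, $n\ge n_0$, such that for all $t\in[n,n+2]$,
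\begin{equation}\label{eq:reg1}
D(\sigma_n)+W_2(\rho_t,\sigma_n)\le C\e_n,\qquad \F(\sigma_n)\le\F(\rho_t)+C\e_n^2 .
\end{equation}
In addition,
\begin{align}
\int\chi_n\big(\U(\rho_t|\sigma_n)+\|\nabla c_{\rho_t-\sigma_n}\|_2^2\big)\,dt&\le C\e_n^2,\label{eq:reg2}\\
\E(n+2)&\le\F(\sigma_n)-\F_\infty+C\e_n^2.\label{eq:reg3}
\end{align}
\end{theorem}

\begin{proof}
Let $\tau\in(0,1/2)$, to be fixed in Step 3. Until then, constants do not depend on $\tau$. We consider $n$ so large that $\e_n^2\le\tau$.

\emph{Step 1.} Choose a compactly supported probability density $\nu$ with $W_2(\nu,\rho_n)\le\e_n$. By \eqref{eq:HLS} and lower semicontinuity, $\F+W_2^2(\cdot,\nu)/(2\tau)$ has a minimizer $\sigma$. Put $w=W_2(\sigma,\nu)$. Comparison with $\rho_t$, $t\in[n,n+2]$, gives
\begin{equation}\label{eq:JKO}
\F(\rho_t)-\F(\sigma)\ge\frac{w^2-9\e_n^2}{2\tau},\qquad W_2(\rho_t,\sigma)\le w+3\e_n .
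\end{equation}
Hence $\|\sigma\|_m$, $\|c_\sigma\|_\infty$ and $w$ are bounded by $C$.

Write $h=h_\sigma$ and $c=c_\sigma$. Let $\nabla\varphi$ be the optimal map from $\sigma$ to $\nu$, with $\varphi$ convex and globally Lipschitz. Variations of $\sigma$ along smooth compactly supported vector fields give
\[
\nabla\sigma^m=\sigma\big(\nabla c+\tau^{-1}(\nabla\varphi-x)\big).
\]
The bracket belongs to $L^p_{loc}$ for some $p>3$, because $m>3/2$. Apply the chain rule to $(\sigma^m+\delta)^{(m-1)/m}$ and let $\delta\to0$. It follows that $h\in W^{1,p}_{loc}$, so $h$ is continuous, and that $h-c-\tau^{-1}(\varphi-|x|^2/2)$ is constant on each component of $\{h>0\}$. In particular $D(\sigma)=w/\tau$.

\emph{Step 2.} Let $h_0=h(x_0)>0$, and put $a=(\xi-x_0)/\tau$ with $\xi\in\partial\varphi(x_0)$. By convexity of $\varphi$,
\begin{equation}\label{eq:ray}
h(x_0+z)\ge h_0+c(x_0+z)-c(x_0)+\langle a,z\rangle-\frac{|z|^2}{2\tau},
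\end{equation}
provided that the right-hand side stays positive on the segment from $0$ to $z$. Indeed, such a segment cannot leave the component of $x_0$.

If $h_0\ge4\|c\|_\infty$, then \eqref{eq:ray} gives $h\ge h_0/4$ on a half-ball of radius $(\tau h_0)^{1/2}$. Since $\sigma$ has unit mass, $h_0^{1/(m-1)}(\tau h_0)^{3/2}\le C$. As $3/(3m-1)<6/7$, we conclude that
\[
\sigma\le K:=C\tau^{-6/7},\qquad h+|\nabla c|\le C/\tau,
\]
where we take $K\ge1$. If $|a|\ge\|\nabla c\|_\infty+1/\tau$, we may use \eqref{eq:ray} with $z=a/|a|$. This shows that $|a|\le C/\tau$ in all cases. Hence $|\nabla h|\le C/\tau$, and $\sigma$ has compact support because $\xi$ is bounded.

The density $\sigma=g(h)$ is H\"older continuous with seminorm at most $C\tau^{-2}$. Splitting the singular integral for $D^2c$ at a power of $\tau$ and at $1$, we get
\[
\|D^2c\|_\infty\le CK\log(1/\tau).
\]

\emph{Step 3.} We estimate the last term in Theorem~\ref{thm:second}. Fix a time in $[n,n+2]$ and write $d=W_2(\rho,\sigma)\le C$ and $\zeta=c_{\rho-\sigma}$. Taylor's formula and \eqref{eq:Iexp} give
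\[
\int\langle x-T,\nabla c\rangle\rho\,dx\le\I(\rho)-\I(\sigma)-\tfrac12\|\nabla\zeta\|_2^2+CK\log(1/\tau)\,d^2 .
\]
Split $\rho=\rho^\flat+\rho^\sharp$ with $\rho^\sharp=\rho\mathbf 1_{\{\rho>2K\}}$. The bounded part satisfies
\[
\int|x-T||\nabla\zeta|\rho^\flat\,dx\le\tfrac14\|\nabla\zeta\|_2^2+2Kd^2 .
\]
For the other part, we use $|\nabla\zeta|\le|\nabla c_{\rho^\sharp}|+CK^{2/3}$ and $\int\rho^\sharp\,dx\le K^{-1/2}\mathcal R$. By the HLS inequality and interpolation between $L^{3/2}$ and $L^{11/6}$,
\[
\int|\nabla c_{\rho^\sharp}|^2\rho^\sharp\,dx\le C\|\rho^\sharp\|_{9/5}^3\le C\Big(\int(\rho^\sharp)^{11/6}\,dx\Big)^{3/2}\le C(K^{1/3}\mathcal R)^{3/2}.
\]
Young's inequality therefore yields
\[
\int|x-T||\nabla\zeta|\rho^\sharp\,dx\le Cd\big(K^{1/4}\mathcal R^{3/4}+K^{5/12}\mathcal R^{1/2}\big)\le\kappa_0\mathcal R+CKd^2 .
\]
Now test Theorem~\ref{thm:second} with $\chi_n$, and use $d\le w+3\e_n$ on both sides. The result is
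\begin{equation}\label{eq:absorb}
\int\chi_n\Big(\F(\rho_t)-\F(\sigma)+\tfrac14\|\nabla\zeta\|_2^2\Big)dt\le C\tau^{-6/7}\log(1/\tau)\,(w^2+\e_n^2).
\end{equation}
Fix $\tau$ so small that the coefficient on the right is less than $1/(4\tau)$. Then \eqref{eq:JKO} and \eqref{eq:absorb} give $w\le C\e_n$, which proves \eqref{eq:reg1} for $\sigma_n=\sigma$. They also give
\[
\int\chi_n\big(\F(\rho_t)-\F(\sigma)\big)\,dt\le C\e_n^2,\qquad\int\chi_n\|\nabla\zeta\|_2^2\,dt\le C\e_n^2 .
\]
Adding the kinetic energy to the first of these proves \eqref{eq:reg3}.

\emph{Step 4.} For almost every $x_0\in\{h>0\}$, inequality \eqref{eq:ray} implies
\[
h(x_0+z)\ge h(x_0)+\langle\nabla h(x_0),z\rangle-C|z|^2\qquad\text{for all }z\in\R^3 .
\]
Indeed, this lower bound is concave in $z$, and there is nothing to prove where it is nonpositive. Expanding $c$ as well and integrating against an optimal plan, we get
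\[
\int(h-c)(\rho-\sigma)\,dx\ge-D(\sigma)d-Cd^2\ge-C\e_n^2 .
\]
By \eqref{eq:Iexp}, $\U(\rho|\sigma)\le\F(\rho)-\F(\sigma)+\frac12\|\nabla\zeta\|_2^2+C\e_n^2$. This proves \eqref{eq:reg2}.
\end{proof}

\section{A virial inequality}\label{sec:virial}

We use test functions that are convex, quadratic at infinity and constant on a ball. Convex weights with a flat core also appear in \cite{Shu1}. Fix an even function $\vartheta\in C_c^\infty(\R)$, nonincreasing on $[0,\infty)$, with $\vartheta''\ge-1$ everywhere and $\vartheta''=-1$ on $[-1,1]$. For $\ell>0$ put
\[
\Theta_\ell(s)=\frac{s^2}2+\ell^2\vartheta(s/\ell),\qquad
\phi_\ell(x)=\int_{S^2}\Theta_\ell(\langle x,e\rangle)\,de=\frac{|x|^2}6+\psi_\ell(x),
\]
where $de$ is the uniform probability measure. We also set $\Theta_0(s)=s^2/2$ and $\phi_0=|x|^2/6$. Uniformly in $\ell$,
\[
0\le\Theta_\ell''\le C,\qquad |\Theta_\ell'(s)-s|\le C\ell,\qquad \Theta_\ell'=0\ \text{ on }[-\ell,\ell].
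\]
The attraction between masses at distance at least $r$ is measured by
\[
G_r(\sigma)=\iint_{\{|x-x'|\ge r\}}\frac{\sigma(x)\sigma(x')}{|x-x'|}\,dx\,dx' .
\]

\subsubsection*{Heuristic ideas}
Cut the subgraph of $\sigma$ into horizontal segments parallel to $e$. If $\sigma$ has the same value at both ends of a segment, the pressure exerts no net force on it. The attraction between two segments always pulls their midpoints together. These are the two facts behind the symmetry proof in \cite{CHVY}. Here we use only segments of length at most $r$. Replacing each point by the midpoint of its segment then costs at most $CrD(\sigma)$. The pressure that remains comes from gas spread over distances larger than $r$, and it is weaker than gravity.

\begin{theorem}\label{thm:virial}
There are $q>2$ and $C$, depending only on $m$ and $L$, with the following properties. Let $\sigma\in\mathcal S_L$, $\ell\ge0$ and $y=\sigma(\{|x|\ge\ell/2\})$. Then
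\begin{equation}\label{eq:vir1}
\V_{\phi_\ell}(\sigma)\le C\big(r\sqrt y\,D(\sigma)+yr^{-q}+G_{r/4}(\sigma)\big)\qquad\text{for }r\ge1,
\end{equation}
and
\begin{equation}\label{eq:vir2}
\V_{\phi_\ell}(\sigma)+C^{-1}G_r(\sigma)\le C\big(r\sqrt y\,D(\sigma)+yr^{-q}\big)\qquad\text{for }r\ge C(1+\ell).
\end{equation}
\end{theorem}

\begin{proof}
Drop the indices $\ell$ and $\sigma$. Integration by parts gives
\[
\V_\phi(\sigma)=\int_{S^2}\int\Theta'(\langle x,e\rangle)\langle v,e\rangle\sigma\,dx\,de .
\]
Fix $e$ and $r\ge1$, and write $s=\langle x,e\rangle$. All lines and segments below are parallel to $e$.

\emph{Step 1.} Define
\[
\underline\sigma(x)=\max_{I}\min_I\sigma\le\sigma(x),
\]
where $I$ runs over the closed segments of length $r$ that contain $x$. The function $\underline\sigma^m$ is Lipschitz, since $\sigma^m$ is.

Suppose that $\sigma(x)>\underline\sigma(x)=\lambda_0$. Let $J_0$ be the component of $\{\sigma>\lambda_0\}$ that contains $x$, on the line through $x$. It has length at most $r$, by the definition of $\lambda_0$. Hence $\underline\sigma\le\lambda_0$ on $J_0$. The union of $J_0$ and a maximizing segment for $x$ has length at least $r$, and $\sigma\ge\lambda_0$ on it. So in fact $\underline\sigma=\lambda_0$ on $J_0$.

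Let $\Gamma=\{(x,\lambda):0<\lambda<\sigma(x)\}$. For $(x,\lambda)\in\Gamma$, put $J(x,\lambda)=\{x\}$ if $\sigma(x)=\underline\sigma(x)$. Otherwise, let $J(x,\lambda)$ be the component of $\{\sigma>\max(\lambda,\underline\sigma(x))\}$ that contains $x$, on the line through $x$. For each $\lambda$, these sets partition $\{\sigma>\lambda\}$ into points and open segments. Each segment has length at most $r$, and $\sigma$ takes equal values at its two ends.

Let $a=a(x,\lambda)$ be the $s$-coordinate of the midpoint of $J(x,\lambda)$. Then $\int\Theta'(s)\langle v,e\rangle\sigma\,dx=I_1+I_2+I_3$, where
\[
I_1=\int_\Gamma(\Theta'(s)-\Theta'(a))\langle v,e\rangle,\qquad
I_2=-\int_\Gamma\Theta'(a)\,\partial_sh,\qquad
I_3=\int_\Gamma\Theta'(a)\,\partial_sc .
\]

\emph{Step 2.} We have $|\Theta'(s)-\Theta'(a)|\le Cr$, and this difference vanishes if $J\subset\{|s|\le\ell\}$. Any other segment has at least a third of its length in $\{|s|\ge\ell/2\}$. So the difference is supported in a subset of $\Gamma$ of measure at most $3y$, and
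\[
I_1\le Cr\sqrt y\,D(\sigma).
\]

\emph{Step 3.} The open segments contribute nothing to $I_2$, because $h$ has equal values at their ends. Almost everywhere, $\partial_s\underline\sigma^m$ equals $\sigma\partial_sh$ on $\{\sigma=\underline\sigma\}$ and vanishes elsewhere. Hence
\[
I_2=-\int\Theta'(s)\,\partial_s\underline\sigma^m\,dx=\int\Theta''(s)\,\underline\sigma^m\,dx\le C\int_{\{|x|\ge\ell/2\}}\sigma\,\underline\sigma^{m-1}\,dx .
\]
Since $m>3/2$, we can choose $1/2<p<\min(1,m-1)$ and then $2<q<2p/(1-p)$. Put $\kappa=2-q(1-p)/p>0$. As $\sigma$ is bounded,
\[
\underline\sigma^{m-1}\le C\underline\sigma^p\le C\big(r^{-q}+r^{2-\kappa}\underline\sigma\big).
\]
Every segment of length $r$ through $x$ contains one of the two halves of $\{x+te:r/4\le|t|\le r/2\}$. Therefore
\[
\underline\sigma(x)\le\frac4r\int_{\{r/4\le|t|\le r/2\}}\sigma(x+te)\,dt .
\]
Averaging in $e$ and using polar coordinates, we obtain
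\[
\int_{S^2}I_2\,de\le C\big(yr^{-q}+r^{-\kappa}G_{r/4}\big).
\]

\emph{Step 4.} Let primes refer to a second point of $\Gamma$. By symmetry,
\[
I_3=\frac12\int_\Gamma\int_\Gamma(\Theta'(a)-\Theta'(a'))\,\partial_s\N(x-x').
\]
On two distinct lines, $\N(x-x')$ is an even function of $s-s'$ that decreases in $|s-s'|$. Convolution with the indicator of a symmetric interval preserves these properties. So the mean of $\partial_s\N(x-x')$ over $J\times J'$ has the sign of $a'-a$, or is zero. Since $\Theta'$ is nondecreasing, every pair $(J,J')$ makes a nonpositive contribution. In particular $I_3\le0$, which proves \eqref{eq:vir1}.

Now discard the pairs with $|a-a'|<2r$. For the remaining pairs, $s-s'$ has the sign of $a-a'$, so the integrand is pointwise nonpositive. We may thus restrict it to $\{|s-s'|\ge3r\}$. On this set $|\Theta'(a)-\Theta'(a')|\ge|s-s'|/3$, if $r\ge C\ell$. If $|x-x'|\ge6r$, then $|s-s'|\ge|x-x'|/2\ge3r$ for half of all directions $e$. Hence $\int_{S^2}I_3\,de\le-\kappa_1G_{6r}$ with a universal $\kappa_1>0$. Altogether,
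\begin{equation}\label{eq:raw}
\V_\phi(\sigma)+\kappa_1G_{6r}\le C\big(r\sqrt y\,D(\sigma)+yr^{-q}\big)+C_1r^{-\kappa}G_{r/4}\qquad\text{for }r\ge C(1+\ell).
\end{equation}

\emph{Step 5.} Fix an integer $k\ge q/\kappa$ and put $r_j=24^{-j}r$. Define weights by $w_0=1$ and $w_{j+1}=C_1r_j^{-\kappa}w_j/\kappa_1$. Multiply \eqref{eq:raw} at the radius $r_j$ by $w_j$, and sum over $j<k$. The intermediate terms $G_{6r_j}$ cancel. For $r\ge C(1+\ell)$ with $C$ large, we have $1\le\sum_{j<k}w_j\le2$ and $w_k\le Cr^{-q}$. Also $G_{6r_k}\le2y$, since one of any two points at distance at least $\ell$ lies in $\{|x|\ge\ell/2\}$. Dividing by $\sum_{j<k}w_j$ and renaming $6r$ as $r$ gives \eqref{eq:vir2}.
\end{proof}

We now transfer the virial from $\sigma_n$ to the solution. For a continuous function $\Phi$ of time, put
\[
\J_n[\Phi]=\int(\gamma\omega-\omega')(t-n)\,\Phi(t)\,dt .
\]
This is a local average of $\gamma\Phi+\dot\Phi$, and
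\[
\J_{n+1}[\Phi]-\J_n[\Phi]=\int(\chi_n''-\gamma\chi_n')\Phi\,dt .
\]

\begin{proposition}\label{prop:transfer}
Let $\ell=0$ or $\ell\ge4R$, and let $b\in\R^3$. Put $\phi=\phi_\ell(\cdot-b)$, $\Phi(t)=\int\phi\rho_t\,dx$ and $y=\sigma_n(\{|x-b|\ge\ell/2\})$. Then, with $C$ independent of $n$, $\ell$ and $b$,
\[
\J_{n+1}[\Phi]-\J_n[\Phi]\le\V_\phi(\sigma_n)+C\big(\e_n^2+\sqrt y\,\e_n\big).
\]
\end{proposition}

\begin{proof}
We may take $b=0$. Write $\sigma=\sigma_n$ and $\zeta=c_{\rho-\sigma}$. The second and third derivatives of $\phi$ are bounded uniformly in $\ell$. The part of $\V_\phi(\rho)-\V_\phi(\sigma)$ that is linear in $\rho-\sigma$ is $\int f(\rho-\sigma)\,dx$, where
\[
f=(m-1)h_\sigma\Delta\phi-\int K_\phi(\cdot,x')\sigma(x')\,dx' .
\]
The remainder of the pressure term is at most $C\,\U(\rho|\sigma)$. Since $-\Delta\zeta=\rho-\sigma$, the remainder of the gravitational term is
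\[
\int D^2\phi:\Big(\nabla\zeta\otimes\nabla\zeta-\tfrac12|\nabla\zeta|^2\mathrm{Id}\Big)\,dx\le C\|\nabla\zeta\|_2^2 .
\]
This identity follows by integration by parts for smooth compactly supported densities, and extends by the HLS inequality.

We have $|\nabla_xK_\phi|\le C|x-x'|^{-2}$, so $|\nabla f|\le C$. If $\ell>0$, then $\phi$ is constant on $B_\ell$, and therefore $|\nabla f|\le Cy$ on $B_{3\ell/4}$. Consequently
\[
|f(x)-f(x')|\le C\big(\mathbf 1_{\{|x'|\ge\ell/2\}}+y+|x-x'|\big)|x-x'| .
\]
This is also true for $\ell=0$. Integrating against an optimal plan between $\rho$ and $\sigma$, and using \eqref{eq:reg1}, we get $\int f(\rho-\sigma)\,dx\le C(\sqrt y\,\e_n+\e_n^2)$. It remains to test \eqref{eq:virial} with $\chi_n$ and apply \eqref{eq:reg2}.
\end{proof}

\section{Estimates near the stationary state}\label{sec:near}

Put $\psi=\psi_{4R}$. This function is nonnegative and radially nonincreasing, has bounded derivatives, and equals a constant minus $|x|^2/6$ on $B_{4R}$. We use it to fix the position of the star.

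The nondegeneracy proved in Step 3 below is known for $m\le2$; see \cite{CLLS}. We include the usual argument by spherical harmonics, in the form that we need.

\begin{proposition}\label{prop:near}
For each $r_1>2R$ there are $\eta>0$ and $C$, depending only on $m$, $L$ and $r_1$, with the following property. Suppose that $\sigma\in\mathcal S_L$, $\|\sigma-\rho_\infty\|_1\le\eta$ and $\int\sigma\nabla\psi\,dx=0$. Then
\[
\sigma(\{2R\le|x|\le r_1\})\le CD(\sigma),\qquad
\F(\sigma)-\F_\infty\le C\big(D(\sigma)+\sigma(\{|x|\ge2R\})\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Write $h$, $c$, $v$, $D$ for the quantities associated with $\sigma$. As $\eta\to0$, we have $h\to\theta_+$ uniformly and $c\to c_{\rho_\infty}$ in $C^1(\R^3)$. Let $\lambda$ be the mean of $c-h$ on $B_{R/2}$, so that $\lambda\to\lambda_\infty$. For small $\eta$, the function $\tilde\sigma=g(c-\lambda)$ is supported in $B_{2R}$. Both $\sigma$ and $\tilde\sigma$ are bounded away from zero on $B_{R/2}$.

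Put $Q=\sigma^m-\tilde\sigma^m$. Poincar\'e's inequality for $h-c+\lambda$ gives
\[
\int_{B_{R/2}}\big(|\sigma-\tilde\sigma|+|Q|\big)\,dx\le CD .
\]
Since $\nabla Q=(\sigma-\tilde\sigma)\nabla c-\sigma v$, the radial derivative of $|Q|$ satisfies
\[
\partial_r|Q|\le|\sigma-\tilde\sigma|\,\partial_rc+\sigma|v| .
\]
For small $\eta$, we have $\partial_rc\le-1/C$ on $\{R/4\le|x|\le r_1\}$. Integrate along rays from a radius $s\in(R/4,R/2)$ to $r_1$, and average over $s$ and the directions. This yields $\|\sigma-\tilde\sigma\|_{L^1(B_{r_1})}\le CD$, and the first assertion follows. With $\delta=D+\sigma(\{|x|\ge2R\})$, we also have $\|\sigma-\tilde\sigma\|_1\le C\delta$.

\emph{Step 2.} Let $z=c-\lambda-\theta$ and $a=\|z\|_\infty$. We claim that $a\le C\delta^{2/3}$ for small $\eta$. If not, there is a sequence $\sigma_j\to\rho_\infty$ with $a_j\to0$ and $\delta_j^{2/3}=o(a_j)$. Write
\[
\sigma_j-\rho_\infty=a_jk_j+e_j,\qquad k_j=\frac{g(\theta+z_j)-g(\theta)}{a_j},\qquad e_j=\sigma_j-\tilde\sigma_j .
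\]
Both $\|e_j\|_1$ and $\|\N\star e_j\|_\infty\le C\|e_j\|_1^{2/3}\|e_j\|_\infty^{1/3}$ are $o(a_j)$. Hence, uniformly,
\[
z_j/a_j=\N\star k_j+(\lambda_\infty-\lambda_j)/a_j+o(1).
\]
Letting $|x|\to\infty$ in the definition of $z_j$ shows that $|\lambda_\infty-\lambda_j|\le a_j$.

We have $|k_j|\le\bar k_j:=(g(\theta+a_j)-g(\theta-a_j))/a_j$. The functions $\bar k_j$ are radial, supported in $B_{2R}$ and uniformly bounded on $B_{R/2}$. Since $\theta'(R)\ne0$, they converge in $L^1$ to $2V$, where $V=g'(\theta)$. Integration over spheres gives
\[
\sup_{j,x}\int_{\{|x-x'|<s\}}\frac{\bar k_j(x')}{|x-x'|}\,dx'\le Cs\qquad\text{for }0<s<1 .
\]
So the potentials $\N\star k_j$ are equicontinuous, and they decay uniformly at infinity. Along a subsequence, $z_j/a_j$ converges uniformly to a function $Z$ with $\|Z\|_\infty=1$. By dominated convergence, $k_j\to VZ$ in $L^1$. The constraints on the mass and the center pass to the limit, and we find
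\begin{equation}\label{eq:linear}
Z=\N\star(VZ)+\text{const},\qquad\int VZ\,dx=0,\qquad\int x\,VZ\,dx=0 .
\end{equation}

\emph{Step 3.} We show that \eqref{eq:linear} forces $Z=0$, which is a contradiction. Put $\nu=1/(m-1)<2$. The functions $s^2\theta(s^{\nu-1}x)$ solve $-\Delta\theta=g(\theta)$, with mass $s^{3-\nu}$. Their derivative $Z_*$ at $s=1$ satisfies
\[
-\Delta Z_*=VZ_*,\qquad Z_*(0)\ne0,\qquad\int VZ_*\,dx=3-\nu\ne0 .
\]
A bounded radial solution of this linear equation is determined by its value at the origin. So the radial part of $Z$ is a multiple of $Z_*$, and it vanishes because $\int VZ\,dx=0$.

A coefficient $Z_l(r)$ of a spherical harmonic of degree $l\ge1$ satisfies
\[
Z_l(r)=\int_0^R\frac{1}{2l+1}\,\frac{\min(r,s)^l}{\max(r,s)^{l+1}}\,V(s)Z_l(s)\,s^2\,ds .
\]
The kernel is positive, symmetric and strictly decreasing in $l$. The positive function $-\theta'$ solves this equation for $l=1$. Take absolute values and integrate against $-\theta'Vr^2$. It follows that $Z_l=0$ for $l\ge2$, and that each coefficient with $l=1$ has constant sign on $(0,R)$. The latter vanish because $\int xVZ\,dx=0$. The claim of Step 2 is proved.

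\emph{Step 4.} By \eqref{eq:Iexp} and equality of the masses,
\[
\F(\sigma)-\F_\infty\le\U(\sigma)-\U(\rho_\infty)-\int\theta(\sigma-\rho_\infty)\,dx .
\]
Replacing $\sigma$ by $\tilde\sigma$ changes the right-hand side by at most $C\delta$. The function $\theta+z$ is a subgradient of $\U$ at $\tilde\sigma$ on the cone of nonnegative functions. Hence
\[
\F(\sigma)-\F_\infty\le C\delta+\int z(\tilde\sigma-\rho_\infty)\,dx\le C\delta+Ca^2\le C\delta .
\]
Here we used $\|\tilde\sigma-\rho_\infty\|_1\le Ca$, Step 2, and the boundedness of $\delta$ on $\mathcal S_L$.
\end{proof}

\section{Equilibration in Wasserstein distance}\label{sec:equilibration}

We work on dyadic blocks $N\le n<2N$, where $N=2^k$ is large, and denote by $\langle\cdot\rangle$ the average over such a block. Since $q>2$, we can fix
\[
\frac1{3q}<\alpha<\frac16,\qquad\beta=\min\Big(\frac16-\alpha,\ \alpha q-\frac13\Big)>0 .
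\]
Let $\pi_r(\sigma)=(\sigma\otimes\sigma)(\{|x-x'|\ge r\})$. We split the distances at $N^\alpha$ and $N^{1/3}$, and use Chebyshev's inequality for the largest ones. This gives
\begin{equation}\label{eq:tail}
\pi_r(\sigma)\le\sum_{s}2s\,G_s(\sigma)+N^{1/3}G_{N^\alpha}(\sigma)+2N^{-2/3}M(\sigma),
\end{equation}
where the sum runs over $s=2^jr<N^\alpha$, $j\ge0$. Below, $r_0$ is the threshold in \eqref{eq:vir2} for $\ell=4R$. We increase $n_0$ whenever necessary.

\subsection{Convergence up to translations}

\begin{theorem}\label{thm:translations}
We have $\E(t)\to0$ as $t\to\infty$. After suitable translations, $\rho_t$ and $\sigma_n$ converge to $\rho_\infty$ in $L^1\cap L^m$.
\end{theorem}

\begin{proof}
Let $\Phi(t)=1+M(\rho_t)/6$. On $[n,n+2]$ we have $|\Phi(t)-\Phi(n)|\le C\e_n\Phi(n)$. So $\J_n=\J_n[\Phi]$ is comparable to $1+M(\rho_n)$ and to $1+M(\sigma_n)$ for large $n$. Proposition~\ref{prop:transfer} and \eqref{eq:vir2}, with $\ell=0$, give
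\[
\J_{n+1}-\J_n+C^{-1}G_r(\sigma_n)\le C(r\e_n+r^{-q})\qquad\text{for }r\ge r_0 .
\]
Sum from $n_0$ and use $\sum_{n\le2N}\e_n\le C\sqrt N$. We obtain
\[
\max_{n_0\le n\le2N}M(\sigma_n)+N\langle G_r(\sigma_n)\rangle\le C\big(r\sqrt N+Nr^{-q}\big)\qquad\text{for }r\ge r_0.
\]
The choice $r=N^\alpha$ bounds the second moments by $CN^{2/3-\beta}$. Inserting these estimates into \eqref{eq:tail}, we find
\[
\langle\pi_r(\sigma_n)\rangle\le C\big(r^{1-q}+N^{-\beta}\big)\qquad\text{for }r\ge r_0 .
\]
Therefore the sum of $s^{1/2}\pi_s(\sigma_n)$ over $s=2^jr_0\le N^\beta$ has bounded average. So each block contains an index $n_k$ with $\pi_s(\sigma_{n_k})\le Cs^{-1/2}$ for all these $s$.

It follows that $\sigma_{n_k}$ is tight after translations. Indeed, once $\pi_s(\sigma)\le1/2$, some ball of radius $s$ carries at least half of the mass, and the mass at distance at least $r$ from that ball is at most $2\pi_r(\sigma)$.

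The enthalpies are uniformly Lipschitz. Hence a subsequence of the translates converges locally uniformly and in $L^1$ to a bounded probability density $\bar\sigma$, with $\bar\sigma^m$ Lipschitz. Since $D(\sigma_n)\to0$, the limit satisfies $\nabla\bar\sigma^m=\bar\sigma\nabla c_{\bar\sigma}$. By Proposition~\ref{prop:stationary}(ii), it is a translate of $\rho_\infty$. Thus $\F(\sigma_{n_k})\to\F_\infty$ along the subsequence.

Now \eqref{eq:reg3} and monotonicity give $\E(t)\to0$. By \eqref{eq:gap} and \eqref{eq:reg1}, both $\rho_t$ and $\sigma_n$ are minimizing for $\F$, and Proposition~\ref{prop:stationary}(i) applies.
\end{proof}

\subsection{Convergence to a single star}
A small mass far away could still displace the star by a large amount. To exclude this, we remove the internal motion of the star from the second moment and repeat the argument.

\begin{theorem}\label{thm:main}
Let $m>3/2$ and $\gamma>0$, and let $(\rho,u)$ be an energy decaying weak solution of \eqref{eq:euler} in the sense of Definition~\ref{def:weak}. Let $x_\infty$ be given by \eqref{eq:center}. Then
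\[
\lim_{t\to\infty}\Big(W_2\big(\rho_t,\rho_\infty(\cdot-x_\infty)\big)+\|\rho_t-\rho_\infty(\cdot-x_\infty)\|_{L^1\cap L^m}\Big)=0 .
\]
Moreover, there is a constant $C$, depending on the solution, such that
\[
\F(\rho_t)-\F(\rho_\infty)+\frac12\int|u_t|^2\rho_t\,dx\le Ct^{-2/3}\qquad\text{for almost every }t\ge1 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1.} Put $H_\rho(b)=\int\psi(x-b)\rho\,dx$. The function $H_{\rho_\infty}$ is radially nonincreasing and equals a constant minus $|b|^2/6$ on $B_{3R}$. By Theorem~\ref{thm:translations}, for large $n$ the function $H_{\sigma_n}$ has a unique maximizer $b_n$, and $\sigma_n(\cdot+b_n)\to\rho_\infty$ in $L^1$. Also $\int\sigma_n\nabla\psi(x-b_n)\,dx=0$, so Proposition~\ref{prop:near} applies to these translates.

For $t\in[n,n+2]$, we have $\|H_{\rho_t}-H_{\sigma_n}\|_{C^2}\le C\e_n$ by \eqref{eq:reg1}. Thus $H_{\rho_t}$ is uniformly concave on $B_{2R}(b_n)$ and attains its maximum there. It follows that
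\begin{equation}\label{eq:max}
0\le\max H_{\rho_t}-H_{\rho_t}(b_n)\le C|\nabla H_{\rho_t}(b_n)|^2\le C\e_n^2 .
\end{equation}
Define
\[
\Phi(t)=1+\tfrac16M(\rho_t)+\max H_{\rho_t},\qquad\J_n=\J_n[\Phi],\qquad y_n=\sigma_n(\{|x-b_n|\ge2R\}).
\]
As before, $\J_n$ is comparable to $1+M(\rho_n)$ and to $1+M(\sigma_n)$ for large $n$.

The function $|x|^2/6+\psi(x-b_n)$ differs from $\phi_{4R}(x-b_n)$ by an affine function, which does not contribute to \eqref{eq:virial}. So \eqref{eq:max}, Proposition~\ref{prop:transfer} and \eqref{eq:vir2} give
\begin{equation}\label{eq:key}
\J_{n+1}-\J_n+C^{-1}G_r(\sigma_n)\le C\big(\e_n^2+r\sqrt{y_n}\,\e_n+y_nr^{-q}\big)\qquad\text{for }r\ge r_0 .
\end{equation}

\emph{Step 2.} For $N=2^k$, put
\[
A_k=\max_{n_0\le n\le2N}\J_n,\qquad Y_k=\langle y_n\rangle,\qquad\delta_k=\E(N)+2^{-N}.
\]
By \eqref{eq:gap}, $\sum_{n\ge N}\e_n^2\le C\delta_k$. Averaging \eqref{eq:key} over the block gives
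\[
\langle G_r(\sigma_n)\rangle\le C\big(A_k/N+r\sqrt{Y_k\delta_k/N}+Y_kr^{-q}\big).
\]
By \eqref{eq:tail}, for $r\ge r_0$ and with $C$ independent of $r$,
\[
\langle\pi_r(\sigma_n)\rangle\le C\Big(r^{1-q}Y_k+N^{-2/3}A_k+N^{-\beta}\big(\sqrt{Y_k\delta_k}+Y_k\big)\Big).
\]
Fix $r$ so that $Cr^{1-q}\le1/4$. For large $n$, the ball $B_{2R}(b_n)$ carries at least half of the mass. Hence the mass outside $B_{r+2R}(b_n)$ is at most $2\pi_r(\sigma_n)$. Proposition~\ref{prop:near} bounds the mass between the two spheres by $C\e_n$. Therefore
\[
Y_k\le C\sqrt{\delta_k/N}+2\langle\pi_r(\sigma_n)\rangle .
\]
Since $\beta<1/6$, we have $\sqrt{\delta_k/N}\le N^{-2\beta}\delta_k+N^{-2/3}$. For large $k$ we can absorb the terms containing $Y_k$, and we get
\begin{equation}\label{eq:Y}
Y_k\le C\big(N^{-2/3}A_k+N^{-2\beta}\delta_k\big).
\end{equation}

\emph{Step 3.} By \eqref{eq:reg3} and the second assertion of Proposition~\ref{prop:near}, $\E(n+2)\le C(\e_n+y_n)$. Average this over $N\le n\le2N-2$ and use \eqref{eq:Y}:
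\[
\delta_{k+1}\le C\big(Y_k+\sqrt{\delta_k/N}\big)\le C\big(N^{-2/3}A_k+N^{-2\beta}\delta_k\big).
\]
As $A_k$ is nondecreasing, the ratios $Z_k=N^{2/3}\delta_k/A_k$ satisfy $Z_{k+1}\le C+C2^{-2\beta k}Z_k$. They are therefore bounded, and
\[
\delta_k+Y_k\le CN^{-2/3}A_k .
\]
Take $r=N^\alpha$ in \eqref{eq:key}. The sum of the right-hand sides over the block is at most
\begin{equation}\label{eq:sum}
C\big(\delta_k+N^\alpha\sqrt{NY_k\delta_k}+N^{1-\alpha q}Y_k\big)\le CN^{-\beta}A_k .
\end{equation}
Hence $A_k\le A_{k-1}+C2^{-\beta k}A_k$, and $A_k$ is bounded. We have proved that
\[
\sup_{t\ge0}M(\rho_t)<\infty,\qquad\E(t)\le Ct^{-2/3}\quad\text{for }t\ge1 .
\]

The moment bound shows that the points $b_n$, and the translations in Theorem~\ref{thm:translations}, are bounded. It also makes the first moments uniformly integrable. Since $\int x\rho_t\,dx\to x_\infty$, we conclude that $\rho_t\to\rho_\infty(\cdot-x_\infty)$ in $L^1\cap L^m$.

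\emph{Step 4.} It remains to prove uniform integrability of the second moments. Put $r_n=N^\alpha$ on each block. By \eqref{eq:key}, \eqref{eq:sum} and $\J_n\ge0$, the numbers
\[
s_n=\e_n^2+r_n\sqrt{y_n}\,\e_n+y_nr_n^{-q}+G_{r_n}(\sigma_n)
\]
are summable. Let $\Phi_\ell(t)=\int(\phi_\ell-\phi_\ell(0))\rho_t\,dx$. For large $\ell$, the ball $B_{\ell/2}$ contains all the balls $B_{2R}(b_n)$. Proposition~\ref{prop:transfer} and \eqref{eq:vir1}, with $r=4r_n$, then give
\[
\J_{n+1}[\Phi_\ell]-\J_n[\Phi_\ell]\le Cs_n ,
\]
with $C$ independent of $\ell$. Since $|\nabla\phi_\ell|\le C|x|$ and the second moments are bounded, $\J_n[\Phi_\ell]=\gamma\Phi_\ell(n)+O(\e_n)$ uniformly in $\ell$. Thus, for every large $j$,
\[
\limsup_{n\to\infty}\Phi_\ell(n)\le\Phi_\ell(j)+C\e_j+C\sum_{n\ge j}s_n .
\]
The weight $\phi_\ell-\phi_\ell(0)$ is nonnegative, vanishes on $B_\ell$, is at most $C|x|^2$, and is at least $|x|^2/12$ for $|x|\ge C\ell$. Letting $\ell\to\infty$ and then $j\to\infty$, we see that the second moments of $\rho_n$ are uniformly integrable. Hence $\rho_n\to\rho_\infty(\cdot-x_\infty)$ in $W_2$. The same holds for $\rho_t$, because $W_2(\rho_t,\rho_n)\le\sqrt2\,\e_n$ on $[n,n+2]$.
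\end{proof}

\begin{remark}
The exponent $2/3$ agrees with the two-body picture. A finite second moment allows a mass of almost $t^{-2/3}$ beyond the distance $t^{1/3}$, and this mass should not have reached the star by time $t$. We do not prove a matching lower bound.
\end{remark}

\begin{remark}
The range $4/3<m\le3/2$ is not covered. The condition $m>3/2$ enters twice. In Section~\ref{sec:wasserstein} it controls the gravitational force at high densities, and in Theorem~\ref{thm:virial} it gives $q>2$ at low densities.
\end{remark}

\end{document}
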